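\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{mydef}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Toric $h$-vectors of Cohen--Macaulay cubical complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Stanley's nonnegativity conjecture for the toric $h$-vector of Cohen--Macaulay cubical complexes, for every entry and in every dimension. The minimum is attained by the cube. No shelling and no realization by a fan is assumed. The proof rests on new linear inequalities for Adin's cubical $h$-vector, which we obtain from cotruncations of the chain complexes of the vertex links. The cotruncations depend on generic parameters and need not agree along the edges of the complex, but their matroids do. A canonical point in the product of the matroid polytopes turns this weak compatibility into a global estimate.
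\end{abstract}
\maketitle

\section{Introduction}

The toric $h$-vector was defined by Stanley~\cite{St87} to describe the intersection cohomology Betti numbers of a projective toric variety in terms of a face lattice. The definition applies to any polyhedral complex and, more generally, to any lower Eulerian poset. For a simplicial complex it gives the usual $h$-vector, which is nonnegative when the complex is Cohen--Macaulay. Stanley conjectured that nonnegativity persists for lower Eulerian Cohen--Macaulay meet-semilattices \cite[Conjecture 4.2(b)]{St87}. For complete fans this follows from combinatorial intersection cohomology \cite{BBFK,BL,Ka}. That theory uses the linear structure of the fan, which an abstract complex does not have.

After simplicial complexes, the most studied case is that of cubical complexes. Chan~\cite{Ch} proved the conjecture for shellable ones, and her result was refined by Billera, Chan and Liu~\cite{BCL} and by Hetyei~\cite{He}. Adin~\cite{Ad} attached to an $n$-dimensional cubical complex a cubical $h$-vector $(c_0,\dots,c_{n+1})$. The toric $h$-numbers are nonnegative combinations of the $c_i$ (see~\cite{BH}), and Adin asked whether $c_i\geq 0$ in the Cohen--Macaulay case \cite[Question 1]{Ad}. The sums $S_i=c_i+c_{i+1}$ are nonnegative, because they are sums of $h$-numbers of vertex links. Athanasiadis~\cite{At} proved that the penultimate entries of both the toric and the cubical $h$-vector are nonnegative. For closed cubical manifolds, a lower bound theorem was recently obtained by Folkerts~\cite{Fo}. To our knowledge, the cubical case of Stanley's conjecture has remained open.

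In this article we settle it. Write $G_n(t)$ for the toric $g$-polynomial of the $n$-cube; its coefficients are nonnegative.

\begin{thm}[Main Theorem]\label{thm:main}
Let $X$ be a cubical complex of dimension $n\geq1$ which is Cohen--Macaulay over some field, and let $b$ be its $n$-th Betti number.
\begin{itemize}
\item The toric $h$-polynomial of $X$ satisfies, coefficient by coefficient,
\[ h(X,t)\ \geq\ G_n(t)+b\,t^{n+1}G_n(1/t). \]
\item If $n\geq 2$, the cubical $h$-vector of $X$ satisfies
\[ c_n+2c_{n-1}\geq 0\qquad\text{and}\qquad 14\,c_{n-1}+19\,c_{n-2}\geq 0. \]
\end{itemize}
\end{thm}

\begin{cor}
Every Cohen--Macaulay cubical complex has a nonnegative toric $h$-vector. Among those of dimension $n$, the $n$-cube minimizes all entries simultaneously.
\end{cor}

The method is as follows. We expand each toric $h$-number in terms of the $S_i$ and determine the signs of the coefficients (Proposition~\ref{prop:signs}). In dimensions congruent to $0$ or $1$ modulo $4$, a middle entry has a negative coefficient that the inequalities recalled above do not compensate; see Remark~\ref{rem:needed}. What is missing is an upper bound for $c_n$, respectively $c_{n-1}$, by neighbouring numbers $S_i$. Such bounds are proved in Theorem~\ref{thm:adin}, which is the core of the paper.

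To obtain them we select, in the chain complex of each vertex link, a subspace whose dimension is a sum of the last few $h$-numbers of the link (Definition~\ref{def:cotr}). It depends on a system of parameters, and the choices at the two ends of an edge are unrelated. However, both induce the same matroid on the cells containing the edge. We show in Proposition~\ref{prop:density} that this is enough to distribute the dimensions of the subspaces over the cells of $X$, in a way that varies little from one vertex of a cell to another. A rank count for the boundary maps of $X$ (Lemma~\ref{lem:sparse}) then gives the bounds.

Several of our tools have a long history. Comparing global and local homology by orthogonal projections goes back to Garland~\cite{Ga}. Rescaling a subspace to prescribe the diagonal of its projection appears in \cite{GGMS,Ba,For}, and was used for rank bounds in~\cite{DSW}. Points of minimal norm in base polytopes were studied by Fujishige~\cite{Fu}. Our subspaces are an inhomogeneous version of Lee's stress spaces~\cite{Le}.

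Adin's question and the general case of Stanley's conjecture are not decided here. A natural next step is to replace the constant $2$ in Theorem~\ref{thm:adin}(I) by $1$. This would mean $c_{n-1}\geq0$, and would answer Adin's question in dimension four.

\section{Notation}\label{sec:notation}

A \emph{cubical complex} $X$ is a finite regular CW complex whose cells are combinatorial cubes, any two of which meet in a common face or not at all. We write $n\geq 1$ for its dimension and put $d=n+1$. The set of $m$-cells is $X_m$, and $f_m=|X_m|$. For $Y\subset X_m$ and a cell $F$, we let $Y(F)$ be the set of cells of $Y$ that contain $F$. The link $\lk F$ is a simplicial complex. The vertices of the link of a vertex $v$ are the edges at $v$, so $X_m(v)$ is a family of distinct $m$-subsets of $X_1(v)$.

From now on $X$ is Cohen--Macaulay over some field, hence over $\C$. Thus $\widetilde H_i(X;\C)=0$ for $i<n$, and the vertex links are Cohen--Macaulay of dimension $n-1$. Up to signs of basis vectors, the coordinate projections $\C^{X_m}\to\C^{X_m(v)}$ form a chain map onto the augmented chain complex of $\lk v$. We call the cycles of the latter \emph{local cycles} at $v$.

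The short cubical $h$-vector consists of the numbers $S_i=\sum_v h_i(\lk v)\geq0$, and the cubical $h$-vector is defined by $c_0=2^n$ and $c_i+c_{i+1}=S_i$; see~\cite{Ad}. Counting pairs of a cell and one of its vertices gives
\begin{equation}\label{eq:short}
\sum_{i=0}^n S_i\,\alpha^i\gamma^{n-i}=\sum_{m=0}^n f_m(2\alpha)^m(\gamma-\alpha)^{n-m}.
\end{equation}
We have $c_1=f_0-2^n\geq 0$, and $c_{n+1}=2^nb$ by Euler's formula. McMullen's identity for the $h$-vectors of vertex links~\cite{Mc}, applied to each $\lk v$, yields
\begin{equation}\label{eq:mcm}
2\sum_{e\in X_1}h_i(\lk e)=(n-i)S_i+(i+1)S_{i+1}\qquad(0\leq i\leq n-1).
\end{equation}

Let $C_k$ be the Catalan numbers. Gessel's formula \cite[Proposition 2.6]{St87} reads
\begin{equation}\label{eq:gessel}
G_m(t)=\sum_{k}C_{m-k}\binom{m-k}{k}(t-1)^k.
\end{equation}
The coefficient of $t^k$ in a polynomial $P$ is denoted by $P[k]$. By a result of Shapiro, $G_m[k]$ counts the plane trees with $m$ edges and $k$ forks, a fork being a vertex with at least two children; see \cite[Proposition 2]{Ch}. The \emph{toric $h$-polynomial} of $X$ is
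\begin{equation}\label{eq:toric}
h(X,t)=\sum_{j=0}^dh_jt^j=(1-t)^d+\sum_{m=0}^nf_m\,t^{m+1}G_m(1/t)\,(1-t)^{n-m}.
\end{equation}
If $X$ consists of all faces of the $n$-cube, then $h(X,t)=G_n(t)$; see \cite[Section 1]{He}.

\section{Systems of subspaces}\label{sec:systems}

\subsection{Background on matroid polytopes}
Let $E$ be a finite set and $W\subset\C^E$ a subspace. For $A\subset E$ we denote by $W|_A$ the projection of $W$ to $\C^A$, and we put $W[A]=W\cap\C^A$ and $x(A)=\sum_{\sigma\in A}x_\sigma$. The matroid polytope of $W$ is
\[ B(W)=\{x\in[0,1]^E:\ x(A)\leq\dim W|_A\text{ for all }A,\ \ x(E)=\dim W\}. \]
Its vertices correspond to the nonzero Pl\"ucker coordinates of $W$. Let $\delta(W)\in\R^E$ be the diagonal of the orthogonal projection onto $W$. We use three standard facts.

\begin{enumerate}[label=(M\arabic*)]
\item $B(W)$ is the set of all $\delta(W')$, where $W'$ runs through the closure of the $(\C^*)^E$-orbit of $W$ in the Grassmannian~\cite{GGMS}.
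\item For $\eta\in\R^E$ the limit $W^\eta=\lim_{s\to\infty}\exp(s\eta)W$ exists, and $B(W^\eta)$ is the face of $B(W)$ on which $\langle\eta,\cdot\rangle$ is maximal. This is read off from the Pl\"ucker coordinates.
\item If $x$ minimizes $\langle\eta,\cdot\rangle$ on $B(W)$ and $A=\{\sigma:\eta_\sigma\leq\lambda\}$, then $x(A)=\dim W|_A$, by the greedy algorithm~\cite{Ed}. Consequently $x|_A\in B(W|_A)$ and $x|_{E\setminus A}\in B(W[E\setminus A])$.
\end{enumerate}

\begin{lemma}[Local estimate]\label{lem:local}
Let $E$ be a family of distinct $r$-subsets of a finite set $V$, and let $E_e$ consist of the members containing $e\in V$. Let $W\subset\C^E$ and $W_e\subset\C^{E_e}$ be subspaces with $W|_{E_e}\subset W_e$. Put $x=\delta(W)$ and $a_e=\delta(W_e)-x|_{E_e}$. Then $a_e\geq0$, and
\[ \sum_{e\in V}\dim W_e-r\dim W\ \geq\ \sum_{\sigma\in E}x_\sigma(1-x_\sigma)+\sum_{e\in V}\|a_e\|^2 .\]
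\end{lemma}
\begin{proof}
Let $\Pi$ and $\Pi_e$ be the orthogonal projections onto $W$ and $W_e$, and let $A_e$ be the principal submatrix of $\Pi$ indexed by $E_e$. Then $0\leq A_e\leq 1$ and the image of $A_e$ lies in $W_e$. Hence $N_e=\Pi_e-A_e$ is positive semidefinite, and $N_e=(A_e-A_e^2)+N_e^2$. The diagonal of $N_e$ is $a_e$, so $a_e\geq 0$ and $\tr N_e^2\geq\|a_e\|^2$. The left side of the assertion equals $\sum_e\tr N_e$. Finally, $\Pi^2=\Pi$ gives
\[ \sum_e\tr(A_e-A_e^2)=\sum_{\sigma,\sigma'}\bigl(r-|\sigma\cap\sigma'|\bigr)|\Pi_{\sigma\sigma'}|^2\geq\sum_{\sigma\neq\sigma'}|\Pi_{\sigma\sigma'}|^2=\sum_\sigma x_\sigma(1-x_\sigma).\qedhere\]
\end{proof}

\subsection{Compatible systems and their densities}

\begin{mydef}[Compatible system of subspaces]\label{def:system}
Let $1\leq r\leq n$. A \emph{compatible system} on $X_r$ consists of subspaces $W_v\subset\C^{X_r(v)}$ and $W_{v,e}\subset\C^{X_r(e)}$, for all vertices $v$ and edges $e\ni v$, such that
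\begin{enumerate}[label=(\roman*)]
\item $W_v|_{X_r(e)}\subset W_{v,e}$;
\item $B(W_{v,e})=B(W_{w,e})$ if $v$ and $w$ are the ends of $e$.
\end{enumerate}
Its \emph{excess} is $\varepsilon=\sum_v\bigl(\sum_{e\ni v}\dim W_{v,e}-r\dim W_v\bigr)$.
\end{mydef}

A family of points $x^v\in B(W_v)$ gives, for each $\sigma\in X_r$, a function $v\mapsto x^v_\sigma$ on the $2^r$ vertices of $\sigma$. We denote its mean by $\beta_\sigma$ and its variance by $\nu_\sigma$. A \emph{level set} is a set of the form $\{\sigma\in X_r:\beta_\sigma>\lambda\}$ with $\lambda\in\R$. Note that $2^r\sum_\sigma\beta_\sigma=\sum_v\dim W_v$.

\begin{mydef}[Density]
Among the families $(x^v)\in\prod_vB(W_v)$ which minimize $\sum_\sigma\beta_\sigma^2$, there is a unique one which minimizes $\sum_v\|x^v\|^2$. We call it the \emph{density} of the system.
\end{mydef}

Existence and uniqueness follow from compactness and strict convexity, applied first to $\beta$ and then to $(x^v)$.

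\begin{prop}\label{prop:density}
The density of a compatible system has the following properties.
\begin{enumerate}[label=(\alph*)]
\item For every level set $Y$ and every vertex $v$ we have $x^v|_{Y(v)}\in B(W_v[Y(v)])$.
\item $\varepsilon\geq 2^r\sum_{\sigma\in X_r}\bigl(\beta_\sigma(1-\beta_\sigma)+\nu_\sigma\bigr)$.
\end{enumerate}
\end{prop}
\begin{proof}
The vector $\beta$ is the point of minimal norm in the polytope of all possible means, so it minimizes $\langle\beta,\cdot\rangle$ on that polytope. Therefore each $x^v$ minimizes $\langle\beta,\cdot\rangle$ on $B(W_v)$, and (a) follows from (M3).

The second minimization is over the intersection of the polytope $\prod_vB(W_v)$ with the affine subspace of families with mean $\beta$. As all constraints are linear, Lagrange multipliers exist. Thus there is one vector $\omega\in\R^{X_r}$ such that every $x^v$ maximizes $\langle\omega-x^v,\cdot\rangle$ on $B(W_v)$. Here and below, vectors are restricted to the relevant coordinates.

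Fix $v$ and put $\eta=\omega-x^v$. By (M2) we have $x^v\in B(W_v^\eta)$. By (M1) there are torus elements $g_1,g_2,\dots$ such that $g_iW_v^\eta$ converges to a subspace $W'$ with $\delta(W')=x^v$. After passing to a subsequence, $g_iW_{v,e}^\eta$ converges to a subspace $W'_e$ for each $e\ni v$. Condition (i) is closed and torus invariant, so $W'|_{X_r(e)}\subset W'_e$. Write $\delta(W'_e)=x^v+a^{v,e}$. Lemma~\ref{lem:local}, summed over $v$, shows that $a^{v,e}\geq0$ and
\begin{equation}\label{eq:sumlocal}
\varepsilon\geq\sum_v\sum_{\sigma\ni v} x^v_\sigma(1-x^v_\sigma)+\sum_v\sum_{e\ni v}\|a^{v,e}\|^2 .
\end{equation}

By (M1) and (M2), the point $x^v+a^{v,e}$ maximizes $\langle\omega-x^v,\cdot\rangle$ on $B(W_{v,e})$. Let $w$ be the other end of $e$. By (ii), the point $x^w+a^{w,e}$ maximizes $\langle\omega-x^w,\cdot\rangle$ on the same polytope. Compare the two points under both functionals and add. With $\Delta=(x^w-x^v)|_{X_r(e)}$, this gives $\langle\Delta,a^{v,e}-a^{w,e}-\Delta\rangle\geq0$. Hence
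\[ \|\Delta\|^2\leq\|a^{v,e}-a^{w,e}\|^2\leq\|a^{v,e}\|^2+\|a^{w,e}\|^2, \]
where the second step uses that both vectors are nonnegative. So \eqref{eq:sumlocal} implies
\[ \varepsilon\geq\sum_{\sigma\in X_r}\Bigl(\sum_{v\in\sigma}x^v_\sigma(1-x^v_\sigma)+\sum_{vw\text{ edge of }\sigma}(x^v_\sigma-x^w_\sigma)^2\Bigr). \]
The first inner sum is $2^r(\beta_\sigma(1-\beta_\sigma)-\nu_\sigma)$. The second is at least $2^{r+1}\nu_\sigma$, because the smallest positive eigenvalue of the graph Laplacian of a cube is $2$. This proves (b).
\end{proof}

\section{Cotruncations of Cohen--Macaulay links}\label{sec:cotr}

In this section we construct compatible systems whose excess can be computed. Let $K$ be a Cohen--Macaulay simplicial complex whose facets have $m\geq1$ vertices. Choose complex numbers $u_e$, one for each vertex $e$ of $K$, algebraically independent over $\Q$. For a facet $F=\{e_1,\dots,e_m\}$, the chain
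\[ \widehat F=\frac{[e_1,\dots,e_m]}{\prod_{i<j}(u_{e_i}-u_{e_j})} \]
does not depend on the order of the vertices. Define functions $\xi_e$ on the set of facets by $\xi_e(F)=\prod_{f\in F\setminus e}(u_e-u_f)^{-1}$ if $e\in F$, and $\xi_e(F)=0$ otherwise. Let $P_i(K)$ be the space of polynomials of degree at most $i$ in these functions, with $P_{-1}(K)=0$.

\begin{mydef}[Cotruncation]\label{def:cotr}
For $0\leq\ell\leq m$ we put
\[ \Omega_\ell(K)=\Bigl\{\sum_Fz(F)\widehat F\ :\ \sum_Fz(F)p(F)=0\text{ for all }p\in P_{m-1-\ell}(K)\Bigr\}. \]
\end{mydef}

Let $\iota_e$ be the map from chains of $K$ to chains of $\lk e$ which sends $[e,\sigma]$ to $[\sigma]$ and kills the faces not containing $e$. Let $D$ multiply each face $\sigma$ by $\prod_{e\in\sigma}u_e$. Then $\iota_e\partial=-\partial\iota_e$ and $\iota_eD=u_eD\iota_e$.

\begin{prop}\label{prop:cotr}
The cotruncations satisfy:
\begin{enumerate}[label=(\Roman*)]
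\item $\dim\Omega_\ell(K)=h_{m-\ell}(K)+\dots+h_m(K)$;
\item $\iota_e\Omega_\ell(K)\subset\Omega_\ell(\lk e)$ if $m\geq 2$ and $\ell\leq m-1$;
\item $\Omega_0(K)$ is the space of top-dimensional cycles of $K$;
\item $D\partial\Omega_1(K)$ consists of cycles if $m\geq 2$.
\end{enumerate}
\end{prop}
\begin{proof}
(I) The forms $\theta_i=\sum_eu_e^ix_e$, $0\leq i<m$, restrict to a basis on every facet. They are therefore a regular sequence on the face ring $\C[K]$; see~\cite{St96}. Hence $\C[K]/(\theta_0,\dots,\theta_{m-2})$ is a free $\C[\theta_{m-1}]$-module with $h_i(K)$ generators of degree $i$. Put
\[ A=\C[K]/(\theta_0,\dots,\theta_{m-2},\theta_{m-1}-1). \]
The polynomials of degree at most $i$ span a subspace of $A$ of dimension $h_0(K)+\dots+h_i(K)$, and $\dim A$ is the number of facets. By Lagrange interpolation, $(\xi_e(F))_e$ is a point of $\operatorname{Spec}A$ for every facet $F$. These points are distinct, so evaluation identifies $A$ with the algebra of functions on the facets. Thus $\dim P_i(K)=h_0(K)+\dots+h_i(K)$, which gives (I).

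(II) For $e\in F$ we have $\iota_e\widehat F=\xi_e(F)\,\widehat{F\setminus e}$, and the function $\xi_f$ of $\lk e$ takes the value $(u_f-u_e)\xi_f(F)$ at $F\setminus e$. So, for $p\in P_{m-2-\ell}(\lk e)$, the function $F\mapsto\xi_e(F)p(F\setminus e)$, extended by zero, lies in $P_{m-1-\ell}(K)$. The inclusion follows.

(III) For $m=1$ this is the definition. In general, the coefficient of a face $\sigma$ with $m-1$ vertices in $\partial z$ is $\pm\partial\iota_\sigma z$, where $\iota_\sigma$ is the composition of the $\iota_e$ with $e\in\sigma$. By (II) it vanishes for $z\in\Omega_0(K)$. The space of top cycles has dimension $h_m(K)$, so equality follows from (I).

(IV) For $m=2$ we have $\partial D\partial\widehat F=-1$ for every facet $F$, and $\Omega_1(K)$ is given by $\sum_Fz(F)=0$. In general, the coefficient of a face $\sigma$ with $m-2$ vertices in $\partial D\partial z$ is a multiple of $\partial D\partial\iota_\sigma z$, and (II) applies again.
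\end{proof}

We use this in the links of $X$, assuming $n\geq2$, with a separate choice of parameters at each vertex $v$. The link of an edge $e\ni v$ inherits parameters from $\lk v$, and we orient its faces so that $\iota_e$ is the coordinate projection. The matroids of $\Omega_\ell(\lk e)$ and $\partial\Omega_\ell(\lk e)$ depend neither on the orientations nor on the algebraically independent parameters. So the two constructions below satisfy Definition~\ref{def:system}. In both, $W_v$ consists of local cycles.

\begin{ex}[The system of top cycles]\label{ex:top}
On $X_n$ take $W_v=\Omega_0(\lk v)$ and $W_{v,e}=\Omega_0(\lk e)$. Then $\sum_v\dim W_v=S_n$, and $\varepsilon=S_{n-1}$ by~\eqref{eq:mcm}.
\end{ex}

\begin{ex}[The systems of boundaries]\label{ex:bdry}
Let $1\leq\ell\leq n-1$. On $X_{n-1}$ take $W_v=\partial\Omega_\ell(\lk v)$ and $W_{v,e}=\partial\Omega_\ell(\lk e)$. Put $U_\ell=\sum_{i=n-\ell}^{n-2}S_i$, so that $U_1=0$. By (I) and (III) we have $\sum_v\dim W_v=S_{n-1}+U_\ell$ and $\dim W_{v,e}=\sum_{i=n-1-\ell}^{n-2}h_i(\lk e)$. Then \eqref{eq:mcm} gives
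\[ \varepsilon=U_\ell+(\ell+1)S_{n-1-\ell}. \]
\end{ex}

Property (IV) forces $\partial\Omega_1$ to be considerably smaller than the space of cycles. The next lemma measures this.

\begin{lemma}[Square root estimate]\label{lem:sqrt}
Let $E$ be a set of faces of $K$, let $Z\subset\C^E$ be a subspace defined over $\Q$, and let $W\subset Z$ be a subspace with $DW\subset Z$. Then $\sum_{\sigma}\sqrt{x_\sigma}\leq\dim Z$ for every $x\in B(W)$.
\end{lemma}
\begin{proof}
We first claim that $\dim W\leq\|y\|^2$ for every $y\in B(Z)$. By (M1), choose $Z'$ in the orbit closure of $Z$ with $\delta(Z')=y$, and let $\Pi$ be the projection onto $Z'$. Let $D'$ be defined like $D$, with arbitrary parameters of absolute value one. The dimension of an intersection is upper semicontinuous, the $u_e$ are generic, and the torus commutes with $D'$. Therefore
\begin{align*}
\dim W&\leq\dim(Z\cap D^{-1}Z)\leq\dim(Z\cap D'^{-1}Z)\leq\dim(Z'\cap D'^{-1}Z')\\
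&\leq\tr(\Pi D'^{-1}\Pi D')=\sum_{\sigma,\sigma'}|\Pi_{\sigma\sigma'}|^2D'_\sigma/D'_{\sigma'}.
\end{align*}
Averaging over the parameters of $D'$ kills the terms with $\sigma\neq\sigma'$, and the claim follows.

Now let $y$ be the point of minimal norm in $B(Z)$, and put $A_\lambda=\{\sigma:y_\sigma\leq\lambda\}$. By (M3) we have $y|_{A_\lambda}\in B(Z|_{A_\lambda})$. The claim, applied to $W|_{A_\lambda}\subset Z|_{A_\lambda}$, gives $x(A_\lambda)\leq\sum_{\sigma\in A_\lambda}y_\sigma^2$. In particular $x_\sigma=0$ whenever $y_\sigma=0$, and
\[ \sum_{y_\sigma>0}\frac{x_\sigma-y_\sigma^2}{y_\sigma}=\int_0^\infty\sum_{\sigma\in A_\lambda}(x_\sigma-y_\sigma^2)\,\frac{d\lambda}{\lambda^2}\leq0 .\]
Since $2\sqrt{x_\sigma}\leq y_\sigma+x_\sigma/y_\sigma$, we obtain $\sum\sqrt{x_\sigma}\leq\sum y_\sigma=\dim Z$.
\end{proof}

\section{Inequalities for the cubical $h$-vector}\label{sec:adin}

The global topology of $X$ enters through the following count. For $Y\subset X_m$, let $Z(Y)$ be the space of cycles of $X$ supported on $Y$, and let $Z_v(Y)$ be the space of local cycles at $v$ supported on $Y(v)$. Put $\zeta(Y)=\sum_v\dim Z_v(Y)$.

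\begin{lemma}\label{lem:sparse}
We have $c_n\geq0$ and
\begin{alignat*}{2}
2\zeta(Y)-2^n|Y|&\leq c_{n+1}&\qquad&\text{for }Y\subset X_n,\\
3\zeta(Y)-2^n|Y|&\leq c_{n}&&\text{for }Y\subset X_{n-1}\text{, if }n\geq2.
\end{alignat*}
\end{lemma}
\begin{proof}
A subspace $V\subset\C^{X_m}$ projects isomorphically onto some $\dim V$ coordinates, and each of these cells has $2^m$ vertices. Hence
\begin{equation}\label{eq:pivot}
2^m\dim V\leq\sum_v\dim V|_{X_m(v)}.
\end{equation}
For $V=Z(X_n)$ this gives $2^nb\leq S_n$, which is Athanasiadis' inequality $c_n\geq0$~\cite{At}.

Let $Y\subset X_m$ with $m\geq1$. The space $\partial\,\C^Y\subset\C^{X_{m-1}}$ has dimension $|Y|-\dim Z(Y)$, and its projection at $v$ has dimension $|Y(v)|-\dim Z_v(Y)$. So \eqref{eq:pivot} yields
\begin{equation}\label{eq:zeta}
\zeta(Y)\leq2^{m-1}\bigl(|Y|+\dim Z(Y)\bigr).
\end{equation}
For $m=n$ we have $\dim Z(Y)\leq b$, and the first inequality follows.

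For $m=n-1$, let $V$ be the space of $n$-chains whose boundary is supported on $Y$. Since $\widetilde H_{n-1}(X)=0$, we have $\dim V=b+\dim Z(Y)$. The projection of $V$ at $v$ has dimension at most $h_n(\lk v)+\dim Z_v(Y)$. Thus \eqref{eq:pivot} gives $2^n\dim Z(Y)\leq c_n+\zeta(Y)$. Substituting this in \eqref{eq:zeta} proves the second inequality.
\end{proof}

\begin{thm}\label{thm:adin}
Let $n\geq2$. Then
\begin{enumerate}[label=(\Roman*)]
\item $c_n\leq2S_{n-1}$;
\item $c_{n-1}\leq2\sum_{i=n-\ell}^{n-2}S_i+3(\ell+1)S_{n-1-\ell}$ for $1\leq\ell\leq n-1$;
\item $c_{n-1}\leq\frac{19}{5}S_{n-2}$.
\end{enumerate}
\end{thm}
\begin{proof}
We work with the densities of the systems in Examples~\ref{ex:top} and~\ref{ex:bdry}. As $W_v$ consists of local cycles, Proposition~\ref{prop:density}(a) gives $2^r\beta(Y)\leq\zeta(Y)$ for every level set $Y$. We also use the inequality
\begin{equation}\label{eq:elem}
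\beta\leq k\beta(1-\beta)+\max(k\beta-k+1,\,0)\qquad(0\leq\beta\leq1),
\end{equation}
which holds because $\beta-k\beta(1-\beta)=\beta(k\beta-k+1)$.

(I) Take the system of top cycles, $k=2$ and $Y=\{\beta>1/2\}$. Sum \eqref{eq:elem} over $X_n$ and multiply by $2^n$. Proposition~\ref{prop:density}(b) and Lemma~\ref{lem:sparse} give
\[ S_n\leq2\varepsilon+2\zeta(Y)-2^n|Y|\leq2S_{n-1}+c_{n+1}. \]

(II) Take the system of boundaries, $k=3$ and $Y=\{\beta>2/3\}$. In the same way,
\[ S_{n-1}+U_\ell\leq3\varepsilon+3\zeta(Y)-2^n|Y|\leq3U_\ell+3(\ell+1)S_{n-1-\ell}+c_n. \]

(III) Take the system of boundaries with $\ell=1$, so that $\varepsilon=2S_{n-2}$. Let $\rho_\sigma$ be the mean of $\sqrt{x^v_\sigma}$ over the vertices of $\sigma$. For a level set $Y$, Proposition~\ref{prop:cotr}(IV) allows us to apply Lemma~\ref{lem:sqrt} to $W_v[Y(v)]\subset Z_v(Y)$. Together with Proposition~\ref{prop:density}(a), this gives $2^{n-1}\rho(Y)\leq\zeta(Y)$. Hence $2^{n-1}\sum_{\sigma\in Y}(3\rho_\sigma-2)\leq c_n$.

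Put $\mu(\beta)=\beta$ for $\beta\geq9/19$, and $\mu(\beta)=0$ otherwise. The sets $\{\mu(\beta_\sigma)>s\}$ are level sets, and integration over $0\leq s\leq1$ gives
\[ 2^{n-1}\sum_\sigma\mu(\beta_\sigma)(3\rho_\sigma-2)\leq c_n .\]
It now suffices to show that on each cell
\begin{equation}\label{eq:cell}
\beta\leq\tfrac{19}{10}\bigl(\beta(1-\beta)+\nu\bigr)+\mu(\beta)(3\rho-2),
\end{equation}
since summation then yields $S_{n-1}\leq\frac{19}{10}\varepsilon+c_n$.

For $\beta<9/19$ inequality \eqref{eq:cell} is clear. For $\beta\geq9/19$ it says that $3\beta(1-\rho)\leq\frac{19}{10}(\beta(1-\beta)+\nu)$. Put $p=\max(\sqrt\beta,4/5)$. Averaging the inequality $\sqrt x(\sqrt x-p)^2(\sqrt x+2p)\geq0$ over the vertices of the cell gives
\[ 3\beta(1-\rho)\leq3\beta\Bigl(1-\frac{3\beta}{2p}+\frac{\beta^2}{2p^3}\Bigr)+\frac{3\beta}{2p^3}\,\nu .\]
The coefficient of $\nu$ is at most $15/8<19/10$. If $\beta\geq16/25$, the first term is $3\beta(1-\sqrt\beta)\leq\frac53\beta(1-\beta)$. If $9/19\leq\beta\leq16/25$, the required bound for the first term is
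\[ \tfrac{375}{128}\beta^2-\tfrac{149}{40}\beta+\tfrac{11}{10}\leq0. \]
This convex function is negative at both ends of the interval, so \eqref{eq:cell} holds.
\end{proof}

At the other end of the vector we need only an elementary count.

\begin{lemma}\label{lem:gallery}
We have $c_1\leq S_1$.
\end{lemma}
\begin{proof}
Since $X$ is Cohen--Macaulay, its $n$-cells can be ordered so that each one after the first shares an $(n-1)$-cell with an earlier one. If such a cell brings $k$ new vertices, they lie in the opposite $(n-1)$-face. They therefore meet at least $k+(n-1)k/2$ edges of the cell, all of them new. Thus $2f_1\geq n2^n+(n+1)(f_0-2^n)$. As $S_1=2f_1-nf_0$, this is the assertion.
\end{proof}

\section{The toric $h$-vector}\label{sec:toric}

\subsection{Expansion in the short $h$-vector}
Let $\mathcal L:\Q[[t,y]]\to\Q[[t]]$ be the continuous $\Q[[t]]$-linear map with $\mathcal L(y^{2k})=C_kt^k$ and $\mathcal L(y^{2k+1})=0$. For $0\leq a\leq N$ define
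\[ M^N_a=\mathcal L\bigl((2t+y)^a(2+y)^{N-a}\bigr),\qquad T^N_a=t\,\mathcal L\Bigl(\frac{(2t+y)^a(2+y)^{N-a}}{1+t+y}\Bigr). \]
Expanding the product gives
\begin{equation}\label{eq:M}
M^N_a[k]=\sum_{i=0}^k C_{k-i}\,2^{N-2k+2i}\binom ai\binom{N-a}{N-2k+i}.
\end{equation}
This is positive for $a/2\leq k\leq(N+a)/2$, and zero otherwise. The definitions also give
\begin{equation}\label{eq:rec}
\begin{gathered}
T^N_a+T^N_{a+1}=2tM^{N-1}_a,\qquad T^N_{a+1}-T^N_a=2(t-1)T^{N-1}_a,\\
M^N_{a+1}-M^N_a=2(t-1)M^{N-1}_a,\qquad t^NM^N_{N-a}(1/t)=M^N_a(t).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:expand}
We have $T^n_0=G_n(t)-(1-t)^d$ and $T^n_n=t^dG_n(1/t)$. Moreover,
\begin{align}
2^n\bigl(h(X,t)-G_n(t)\bigr)&=c_1T^n_0+\sum_{a\geq1}S_aT^n_a,\label{eq:low}\\
2^n\bigl(t^dh(X,1/t)-b\,G_n(t)\bigr)&=c_nT^n_0+\sum_{a\geq1}S_{n-a}T^n_a.\label{eq:high}
\end{align}
\end{lemma}
\begin{proof}
The Catalan series gives $\mathcal L(1/(\alpha-\gamma y))=(\alpha-\sqrt{\alpha^2-4t\gamma^2})/(2t\gamma^2)$. In particular $\mathcal L(1/(1+t+y))=1$. Put $w=tz(1+(1-t)z)$. By partial fractions,
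\[ \sum_m\frac{T^m_m}{t}z^m=\frac{1+z\,\mathcal L\bigl(1/(1-2tz-zy)\bigr)}{1+(1-t)z}=\frac{1-\sqrt{1-4w}}{2w}=\sum_kC_kw^k. \]
Comparison with \eqref{eq:gessel} shows that $T^m_m=t^{m+1}G_m(1/t)$. Substitute $\alpha=2t+y$ and $\gamma=2+y$ in \eqref{eq:short}, multiply by $t/(1+t+y)$ and apply $\mathcal L$. By \eqref{eq:toric} we obtain
\begin{equation}\label{eq:basic}
2^nh(X,t)=2^n(1-t)^d+\sum_aS_aT^n_a.
\end{equation}
The $n$-cube has $S=(2^n,0,\dots,0)$, so this gives the value of $T_0^n$, and then \eqref{eq:low}. Next we have
\[ t^dT^n_{n-a}(1/t)=T^n_a(t)+(-1)^a(1-t)^d. \]
Indeed, this holds for $a=0$, and by \eqref{eq:rec} the values at $a$ and $a+1$ add up to $2tM^{n-1}_a$ on both sides. Reversing \eqref{eq:basic} and using $\sum_a(-1)^aS_{n-a}=c_{n+1}+(-2)^n$ yields \eqref{eq:high}.
\end{proof}

\subsection{Signs of the coefficients}
Fix $j$ with $2\leq j\leq d/2$, and put
\[ \tau_a=T^n_a[j],\qquad q_a=\tau_a+\tau_{a+1}=2M^{n-1}_a[j-1]\geq0. \]

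\begin{lemma}\label{lem:parity}
If $\tau_a\geq0$, then $\tau_{a'}\geq0$ for all $a'\geq a$ of the same parity as $a$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:tp}
M^N_a[k-1]\,M^N_{a+1}[k]\geq M^N_a[k]\,M^N_{a+1}[k-1]\qquad(0\leq a<N).
\end{equation}
Let $\Phi(z_1,\dots,z_N)$ be the mean of $\prod_i(z_i+x)$ for the semicircle law on $[-2,2]$, whose even moments are the $C_k$. If all $z_i$ equal $p+1/p$, then $p^N\Phi=\sum_kC_k\binom N{2k}t^k(1+t)^{N-2k}$ with $t=p^2$. This is a Narayana polynomial, whose zeros are real and negative \cite[Chapter 4]{Pe}. So $\Phi(z,\dots,z)\neq0$ for $\operatorname{Re}z>0$. As $\Phi$ is symmetric and multiaffine, the Grace--Walsh--Szeg\H{o} theorem~\cite{RS} shows that $\Phi\neq0$ whenever all $z_i$ have positive real part.

Put $M=M^{N-1}_a$ and $tQ=\mathcal L(y(2t+y)^a(2+y)^{N-1-a})$. Then
\[ M(p^2)+pQ(p^2)=p^{N-1}\Phi(1,2p,\dots,2p,2/p,\dots,2/p), \]
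with $a$ entries $2p$. This polynomial $\sum e_ip^i$ has nonnegative coefficients and no zero in the open right half-plane. For such a polynomial, all minors of the Hurwitz matrix $(e_{2k-i})_{i,k}$ are nonnegative \cite{As,Ke}. Its rows $i=0,1,2$ are the coefficient sequences of $M$, $tQ$ and $tM$. Since $M^N_a=2M+tQ$ and $M^N_{a+1}=tQ+2tM$, inequality \eqref{eq:tp} follows by bilinearity.

Now take $N=n-2$ and $k=j-1$. By \eqref{eq:rec},
\[ \tau_{a+2}-\tau_a=4\bigl(M^N_a[k-1]-M^N_a[k]\bigr). \]
Suppose this difference is negative for some $a<N$. By \eqref{eq:tp} it is also negative for $a+1$, unless $M^N_{a+1}[k-1]=0$. In that case $k-1<(a+1)/2$, because $M^N_a[k]>0$, and so $M^N_{a'}[k-1]=0$ for all $a'>a$. Thus no positive difference follows a negative one. The sequence $\tau_a,\tau_{a+2},\dots$ therefore has its minimum at one of its ends. Its last term is $\tau_n=G_n[d-j]=0$ or $\tau_{n-1}=q_{n-1}\geq0$.
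\end{proof}

\begin{prop}\label{prop:signs}
All $\tau_a$ are nonnegative, with the following exceptions.
\begin{enumerate}[label=(\Roman*)]
\item If $j$ is even and $n=2j-1$, then $\tau_0<0$.
\item If $j$ is even and $n=2j$, then $\tau_0<0$, and $\tau_1\geq2|\tau_0|$.
\item If $j$ is odd and $n=2j-1$, then $\tau_1<0$. For $j=3$ we have $(\tau_a)=(20,-16,44,24,4,0)$. For $j\geq5$ we have $\tau_2\geq2|\tau_1|$, $\tau_3\geq2|\tau_1|$ and $\tau_4\geq12|\tau_1|$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma~\ref{lem:parity}, only the first few $\tau_a$ have to be examined. Lemma~\ref{lem:expand} and \eqref{eq:rec} give
\begin{align*}
\tau_0&=G_n[j]-(-1)^j\tbinom dj,\\
\tau_1&=G_n[j]-2G_{n-1}[j]+2G_{n-1}[j-1]+(-1)^j\tbinom dj.
\end{align*}
The values of $q_a$ below come from \eqref{eq:M} and $(k+1)C_k=(4k-2)C_{k-1}$.

$\mathbf{n\geq2j+1.}$ For $i\geq1$ we have $G_{m+1}[i]\geq2G_m[i]$. Indeed, a plane tree with a fork can be enlarged by one edge in two ways that preserve the number of forks. We may put a new root above the old one. Or we may delete the path from the root to the first fork, and attach a path with one more edge as a new leftmost branch at that fork. Both maps are injective, and their images are disjoint.

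It is thus enough to check that $G_n[j]\geq\binom dj$ and $2G_{n-1}[j-1]\geq\binom dj$. By \eqref{eq:gessel} we have $G_{2i+1}[i]=\binom{2i+2}i$. For $n=2j+1$ the first inequality is therefore an equality, and the second follows from $2G_{2j}[j-1]\geq4\binom{2j}{j-1}\geq\binom{2j+2}j$. When $n$ increases by one, the left sides at least double, while $\binom dj$ at most doubles. Hence $\tau_0,\tau_1\geq0$.

$\mathbf{n=2j.}$ Here $G_n[j]=C_j$, $\binom dj=(2j+1)C_j$, $q_0=(2j+2)C_j$ and $q_1=8(j^2-1)C_{j-1}$. For odd $j$ we get $\tau_0=q_0$ and $\tau_1=0$. For even $j$ we get $\tau_0=-2jC_j$, $\tau_1=(4j+2)C_j$ and
\[ \tau_2=\Bigl(8(j^2-1)-\frac{4(4j^2-1)}{j+1}\Bigr)C_{j-1}\geq0. \]

$\mathbf{n=2j-1.}$ Put $k=j-1$. Then $G_n[j]=0$, $\binom dj=(4k+2)C_k$, $q_0=2C_k$ and $q_1=(4k+6)C_k$. For even $j$ we get $\tau_1=(4k+4)C_k$ and $\tau_2=2C_k$. For odd $j$ we get
\[ \tau_0=(4k+2)C_k,\qquad\tau_1=-4kC_k,\qquad\tau_2=(8k+6)C_k. \]
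If $k=2$, then $(q_a)=(4,28,68,28,4)$, which gives the stated values. If $k\geq4$, then
\[ q_2=2C_k+16(k-1)(k+2)C_{k-1},\qquad q_3-q_2=\bigl(\tfrac{32}3k(k^2-4)-40\bigr)C_{k-1}. \]
Since $4C_{k-1}\geq C_k$, we find $\tau_3\geq(4k^2-4k-12)C_k\geq8kC_k$. Finally $\tau_4=\tau_2+q_3-q_2$. For $k=4$ this is $2892$, while $12|\tau_1|=2688$. For $k\geq6$ it is at least $(85k-10)C_k\geq48kC_k$.
\end{proof}

\subsection{Proof of the Main Theorem}
The second assertion restates parts (I) and (III) of Theorem~\ref{thm:adin}. Since $\deg G_n<d/2$, the first assertion says that the coefficient of $t^j$ in \eqref{eq:low} and in \eqref{eq:high} is nonnegative for $j\leq d/2$. For $j=0$ both vanish. For $j=1$ they are $2^nc_1$ and $2^nc_n$, which are nonnegative. For $j\geq2$ they are
\[ L=\tau_0c_1+\sum_{a\geq1}\tau_aS_a\qquad\text{and}\qquad L'=\tau_0c_n+\sum_{a\geq1}\tau_aS_{n-a}. \]
If $n=2j-1$, then $L=L'=2^nh_j$. Only the three exceptions of Proposition~\ref{prop:signs} need an argument.

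In cases (I) and (II), Lemma~\ref{lem:gallery} gives $L\geq q_0c_1\geq0$. In case (II), Theorem~\ref{thm:adin}(I) also gives $L'\geq|\tau_0|(2S_{n-1}-c_n)\geq0$.

In case (III) we have $\tau_0c_n+\tau_1S_{n-1}=q_0c_n-|\tau_1|c_{n-1}$. If $j\geq5$, then Theorem~\ref{thm:adin}(II) with $\ell=3$ shows that
\[ L'\geq|\tau_1|\bigl(2S_{n-2}+2S_{n-3}+12S_{n-4}-c_{n-1}\bigr)\geq0. \]
There remains $j=3$, $n=5$. Using $S_1=c_1+S_2-S_3+c_4$, we find
\[ L'=4c_1+4c_5+28S_2+40S_3-12c_4. \]
Theorem~\ref{thm:adin}(III) gives $c_4\leq\frac{19}5S_3$, and Theorem~\ref{thm:adin}(II) with $\ell=2$ gives $c_4\leq2S_3+9S_2$. Their average with weights $20/27$ and $7/27$ is $c_4\leq\frac{10}3S_3+\frac73S_2$. Hence $L'\geq0$. \qed

\begin{rem}\label{rem:needed}
The Main Theorem is not a formal consequence of the inequalities $S_i\geq0$ and $c_1,c_2,c_n,c_{n+1}\geq0$. For $s>0$, the vectors $c=(16,0,s,-s,s,0)$ in dimension four and $c=(32,0,s,-s,s,0,0)$ in dimension five satisfy all of them. Yet \eqref{eq:high} gives $h_3=-s/2$ and $h_3=-3s/8$, respectively. Both vectors are excluded by Theorem~\ref{thm:adin}.
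\end{rem}

\end{document}
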